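\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{model}{Model}
\numberwithin{equation}{subsection}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CM}{\mathbb{CM}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\epsilon}
\newcommand{\dmax}{d_{\max}}
\newcommand{\op}{o_{\P}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Phase Transition Criterion for\\
Susceptible--Infected Epidemics on Evolving Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the evoSI epidemic, an edge between a susceptible and an infected vertex transmits at rate $\lambda$, and at rate $\rho$ its infected end is replaced by a random vertex. For the configuration model with a finite fifth moment, Durrett and Yao proved that the sign of an explicit quantity $\Delta$ decides whether the phase transition is continuous. We give a short proof of their theorem, which needs only a finite third moment. The successive endpoints of each edge are sampled in advance. To the accuracy required, the infected vertices can then be read off from three patterns in these independent samples, and $\Delta$ is found by counting the patterns.
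\end{abstract}

\section{Introduction}

The evoSI model takes place on a multigraph with $n$ vertices, each of which is susceptible ($S$) or infected ($I$). Every $S-I$ edge infects its susceptible end at rate $\lambda$. At rate $\rho$ it is instead \emph{rewired}: the susceptible vertex keeps the edge, and the other end moves to a vertex chosen uniformly from all $n$ vertices. Nobody recovers. At time 0 one uniformly chosen vertex $u_0$ is infected. The \emph{final size} $I_\infty$ is the number of vertices that are ever infected, and an outbreak is \emph{large} if $I_\infty$ is of order $n$.

Large outbreaks become possible when $\lambda$ exceeds a critical value $\lambda_c$. For the configuration model, Durrett and Yao \cite{DY} found a function $\Delta$ of the degree distribution with the following properties.
\begin{itemize}
\item When $\Delta>0$, a large outbreak reaches a fraction of the population that stays bounded away from 0 as $\lambda\downarrow\lambda_c$.
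\item When $\Delta<0$, this fraction tends to 0.
\end{itemize}
The purpose of this paper is to prove their theorem in a few pages. Sections \ref{sec:early} and \ref{sec:DY} describe earlier work, Section \ref{sec:state} states the result, and Section \ref{sec:sketch} outlines the proof.

\subsection{Britton et al.\ \cite{BJS,BB} and Jiang et al.\ \cite{JKYJD}}\label{sec:early}

Britton, Juher and Salda\~na \cite{BJS} used branching processes to study the initial phase of epidemics with rewiring. Jiang, Kassem, York, Junge and Durrett \cite{JKYJD} considered the model with recovery on Erd\H{o}s--R\'enyi graphs. They found its critical value by comparison with the process in which edges are deleted rather than rewired, and they observed a discontinuous transition in simulations. Ball and Britton \cite{BB} proved that such transitions occur. In particular, they showed that evoSI on an Erd\H{o}s--R\'enyi graph of mean degree $\mu>1$ has a discontinuous transition exactly when $\mu>3/2$. The corresponding criterion with recovery was completed by Chen, Hou and Yao \cite{CHY}. These two papers rely on the special structure of Erd\H{o}s--R\'enyi graphs.

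\subsection{Durrett and Yao \cite{DY}}\label{sec:DY}

The graphs studied in \cite{DY} are the following.

\begin{model}
\textbf{Configuration model.} Given degrees $d_1,\dots,d_n$ with even sum, give vertex $v$ a set of $d_v$ half-edges and form the edges by a uniform matching of all the half-edges. We write $\CM(n,D)$ for the result when the degrees are independent copies of a nonnegative integer valued random variable $D$, the last one being increased by 1 if the sum is odd.
\end{model}

Durrett and Yao place evoSI between two other epidemics, called avoSI and AB-avoSI. For the first they solve an infinite system of limiting differential equations. The equations for the second do not close, and the missing terms are controlled by a bootstrap argument involving the times at which half-edges were infected and rewired. The recent study of the case $\lambda=\lambda_c$ by Chen, Hou, Ma and Yao \cite{CHMY} uses the same two processes. We know of no other proof of the theorem.

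\subsection{Statement of the main result}\label{sec:state}

Let $\mu_k=\E[D(D-1)\cdots(D-k+1)]$. As in \cite{DY}, we fix $\rho>0$, vary $\lambda$, and put
\begin{equation}
\alpha=\frac{\rho\mu_1}{\lambda},\qquad \alpha_c=\mu_2-\mu_1,\qquad
\Delta=-\frac{\mu_3}{\mu_1}+3(\mu_2-\mu_1).
\end{equation}
The supercritical range is $0<\alpha<\alpha_c$. We assume $\alpha_c>0$, since otherwise this range is empty.

\begin{theorem}\label{main}
Consider evoSI on $\CM(n,D)$, where $\E D^3<\infty$.

\smallskip\noindent
(i) If $\Delta>0$, there are $\ep_0,\delta_0>0$ such that
\[
\lim_{\eta\to0}\liminf_{n\to\infty}\P(I_\infty/n>\ep_0\mid I_\infty/n>\eta)=1
\quad\text{whenever }\alpha_c-\delta_0<\alpha<\alpha_c .
\]
(ii) If $\Delta<0$, then for every $\ep>0$ there is a $\delta>0$ such that
\[
\lim_{n\to\infty}\P(I_\infty/n>\ep)=0
\quad\text{whenever }\alpha_c-\delta<\alpha<\alpha_c .
\]
\end{theorem}

This is the main theorem of \cite{DY}, with the hypothesis $\E D^5<\infty$ weakened to the one that makes $\Delta$ finite. As there, the case $\Delta=0$ is not covered.

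\begin{example}
\textbf{Poisson($\mu$), $\mu>1$.} Here $\mu_k=\mu^k$ and $\Delta=\mu(2\mu-3)$, which gives the threshold $3/2$ of \cite{BB}.
\end{example}

\subsection{Sketch of proof of Theorem \ref{main}}\label{sec:sketch}

We work with deterministic degrees $d_1,\dots,d_n$, which may depend on $n$, and assume that
\begin{equation}\label{A}
\frac1n\,|\{v:d_v=k\}|\to\P(D=k)\ \text{ for all }k,\qquad
\frac1n\sum_v d_v^3\to\E D^3<\infty .
\end{equation}
We write whp for ``with probability tending to 1 as $n\to\infty$''. Under \eqref{A} we prove the following three statements. The constants in the first two depend only on the law of $D$.

\begin{theorem}\label{upper}
If $\Delta<0$, there are $C_1,\delta_1>0$ such that $I_\infty\le C_1(\alpha_c-\alpha)n$ whp whenever $\alpha_c-\delta_1<\alpha<\alpha_c$.
\end{theorem}

\begin{theorem}\label{lower}
If $\Delta>0$, there are $\ep_0,\delta_0>0$ such that $\P(\eta<I_\infty/n\le\ep_0)\to0$ whenever $\eta>0$ and $\alpha_c-\delta_0<\alpha<\alpha_c$.
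\end{theorem}

\begin{lemma}\label{outbreak}
If $\alpha<\alpha_c$, there is a $\chi>0$, depending only on $\alpha$ and the law of $D$, such that $\liminf_n\P(I_\infty/n>\chi)\ge\chi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take the degrees from one infinite i.i.d.\ sequence. By the strong law, \eqref{A} holds almost surely, and the parity correction does not affect the limits. By bounded convergence and Fatou's lemma, the three statements above therefore hold for $\CM(n,D)$. Part (ii) follows from Theorem \ref{upper}. For part (i), if $0<\eta\le\chi$ then Theorem \ref{lower} and Lemma \ref{outbreak} give
\[
\P(I_\infty/n\le\ep_0\mid I_\infty/n>\eta)
=\frac{\P(\eta<I_\infty/n\le\ep_0)}{\P(I_\infty/n>\eta)}\to0. \qedhere
\]
\end{proof}

To prove Theorems \ref{upper} and \ref{lower} we reveal the matching as the infection spreads, and measure progress by a parameter $s\in[0,1]$. The unpaired half-edges always include those at susceptible vertices, and when the epidemic ends there are no others. We count both kinds to second order in $s$. The difference between the counts is about $nf(s)$, where $f(s)=(1-s)(as+bs^2)$. At the critical value, $a=0$ and $b$ is a positive multiple of $\Delta$. So, near the critical value, the epidemic must stop early if $\Delta<0$, while if $\Delta>0$ it cannot stop at a small positive value of $s$.

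The main saving is that a lower bound on the infected set is needed \emph{only at the end of the epidemic}. By then no rewired edge is waiting to transmit, so we never have to estimate delays. The steps are as follows.
\begin{itemize}
\item In Section \ref{sec:con} we build evoSI from independent data attached to the half-edges.
\item In Section \ref{sec:mom} we count three patterns in these data. The dynamics play no role here.
\item In Section \ref{sec:up} we show that, apart from exceptional vertices, an infected vertex exhibits one of the patterns. This gives Theorem \ref{upper}.
\item In Section \ref{sec:low} we prove the converse at the final time, which gives Theorem \ref{lower}. We also prove Lemma \ref{outbreak} there.
\end{itemize}

Several ideas are borrowed. Choosing partners by independent labels, and concentrating on the condition for an exploration to end, is the method of Janson and Luczak \cite{JL}; see \cite{JLW} for epidemics on static graphs. Rewiring targets are sampled in advance in the couplings of \cite{DY}. The rule \eqref{rule} below is the one that defines identifiable vertices of a hypergraph in Darling and Norris \cite{DN}. The comparison with percolation behind Lemma \ref{outbreak} comes from \cite{JKYJD,DY}. Beyond elementary probability, we quote only the Efron--Stein inequality and the bond percolation threshold of the configuration model. Both are stated where they are used.

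\section{Construction of evoSI}\label{sec:con}

From now on we assume \eqref{A} and $0<\alpha<\alpha_c$. Let $N=\sum_vd_v$ and $\dmax=\max_vd_v$. By \eqref{A}, $\dmax=O(n^{1/3})$, and $n^{-1}\sum_v\phi(d_v)\to\E\phi(D)$ for every $\phi$ of at most cubic growth. Put
\[
p=\frac{\lambda}{\lambda+\rho}=\frac{\mu_1}{\mu_1+\alpha},\qquad q=1-p,\qquad p_c=\frac{\mu_1}{\mu_2}.
\]
Then $p_c<p<1$, and $p\downarrow p_c$ as $\alpha\uparrow\alpha_c$. The letter $C$ and the constants implicit in $O(\cdot)$ depend only on the law of $D$, and bounds involving them hold for large $n$. Limits in $n$ are taken with $\alpha$ fixed, and $\op(1)$ denotes a term that tends to 0 in probability.

\subsection{Labels and routes}

Call a half-edge infected if it is currently attached to an infected vertex, and let every infected half-edge \emph{ring} at rate $\lambda+\rho$. If the other end of its edge is infected, nothing happens. Otherwise that end becomes infected with probability $p$, and with probability $q$ the ringing half-edge moves to a uniform vertex. This is evoSI, because an $S-I$ edge contains exactly one infected half-edge.

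A half-edge is \emph{free} until it or its partner rings, and only then do we reveal the pair. Free half-edges have never moved, and given the past they are uniformly matched among themselves.

Let $v_h$ be the initial vertex of the half-edge $h$. Give $h$ a \emph{label} $\tau_h$, uniform on $(0,1)$, and a \emph{route}
\[
R_h=(v_h,U_{h,1},\dots,U_{h,K_h}),\qquad \P(K_h=k)=pq^k\quad(k\ge0),
\]
where the $U_{h,j}$ are uniform vertices. All these variables are independent of each other, of $u_0$, and of the clocks. We use them to make the random choices, as follows.
\begin{itemize}
\item When a free half-edge rings, it is paired with the half-edge $h$ that has the smallest label among the other free half-edges. We say that $h$ is \emph{selected}, and call the new edge $e_h$.
\item Count the rings on $e_h$ that occur while it is an $S-I$ edge, including the ring that reveals it. For $j\le K_h$, the $j$th of these moves the ringing half-edge to $U_{h,j}$. The $(K_h+1)$th transmits the infection.
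\end{itemize}

Let $\sigma_k$ be the $k$th selected label, with $\sigma_0=0$. By induction, given the history between the $k$th and $(k+1)$th pairings, including $\sigma_1,\dots,\sigma_k$, the labels of the free half-edges are independent and uniform on $(\sigma_k,1)$. Hence each partner is chosen uniformly. Since $K_h$ is geometric, each ring on an $S-I$ edge transmits with conditional probability $p$, and otherwise uses a fresh uniform vertex. So the process is exactly evoSI.

The process \emph{ends} when there is no free infected half-edge and no revealed $S-I$ edge. This happens in finite time, because the routes are finite, and no infections are possible afterwards. Let $\kappa$ be the number of pairings made by then, and let $\gamma=\sigma_\kappa$.

\subsection{Free half-edges}

To define $\sigma_k$ for all $k\le N/2$, keep pairing after the end, without infections or rewirings, by letting the first free half-edge in some fixed order ring. Set
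\[
F(s)=N-2\,|\{k\ge1:\sigma_k\le s\}| .
\]
The next lemma is a version of one in \cite{JL}.

\begin{lemma}\label{free}
$\sup_{0\le s\le1}|F(s)/n-\mu_1(1-s)^2|=\op(1)$.
\end{lemma}

\begin{proof}
Given the past, $(1-\sigma_k)/(1-\sigma_{k-1})$ is the maximum of $N-2k+1$ independent uniform variables. So $-\log(1-\sigma_k)$ is a sum of independent exponentials with rates $N-1,N-3,\dots,N-2k+1$. If $k=\lfloor xN/2\rfloor$ with $0<x<1$ fixed, its mean tends to $-\frac12\log(1-x)$ and its variance tends to 0. Thus $\sigma_k\to1-\sqrt{1-x}$ in probability. In other words, the quantiles of the distribution function $1-F(s)/N$ converge to those of $1-(1-s)^2$. The latter function is continuous and strictly increasing on $[0,1]$, so the distribution functions converge uniformly. Finally, $N/n\to\mu_1$.
\end{proof}

In particular, $\kappa/n=\mu_1\gamma(1-\gamma/2)+\op(1)$. Each revealed edge transmits at most once, so $I_\infty\le\kappa+1$. Each pairing uses an original half-edge of an infected vertex, so $\kappa^2\le I_\infty\sum_vd_v^2$ by the Cauchy--Schwarz inequality. Therefore
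\begin{equation}\label{size}
\frac{\mu_1^2\gamma^2}{4\E D^2}-\op(1)\le\frac{I_\infty}{n}\le\mu_1\gamma+\op(1),
\end{equation}
and it is enough to locate $\gamma$.

For $s<\gamma$, let $\I(s)$ be the infected set just before the first selection of a label larger than $s$. Let $\I(\gamma)$ be the infected set at the end. In both cases $F(s)$ half-edges are free at that moment. Put $d_v(s)=|\{h:v_h=v,\ \tau_h>s\}|$. Then
\begin{equation}\label{balance}
F(s)\ge\sum_{v\notin\I(s)}d_v(s)\quad\text{for }s\le\gamma,\quad\text{with equality for }s=\gamma .
\end{equation}
Indeed, a half-edge at a susceptible vertex can be paired only by being selected, so those counted on the right are free. At the end, every free half-edge is at a susceptible vertex and has label larger than $\gamma$.

\subsection{Clusters}

The following definitions do not involve the dynamics. At level $s$, call $h$ and its route \emph{open} if $\tau_h\le s$. Routes of different half-edges are counted as different. Join two vertices if they lie on a common open route, and call the resulting components \emph{clusters}. A cluster, and each vertex in it, is
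\begin{itemize}
\item \emph{crowded} if the cluster contains at least three open routes;
\item \emph{regular} if the cluster is not crowded, does not contain $u_0$, and has no open route with a repeated entry.
\end{itemize}
A vertex $v$ is \emph{marked} if it is crowded, or if one of the following patterns occurs, where $h$ and $h'$ are open and $u\ne v$:
\begin{center}
\begin{tabular}{ll}
(a) & $R_h=(v)$;\\[2pt]
(b) & $R_h=(v,u)$ and $R_{h'}=(u)$;\\[2pt]
(c) & $R_h=(u,v)$, $R_{h'}=(u)$ and $\tau_h<\tau_{h'}$.
\end{tabular}
\end{center}
Pattern (a) describes infection along an original edge. In (b), $v$ rewires to a vertex $u$ that gets infected at some time. In (c), $u$ rewires to $v$ and gets infected afterwards. Define
\[
Y(s)=\sum_{v\text{ unmarked at level }s}d_v(s),\qquad
Z(s)=\sum_{v\text{ crowded at level }s}d_v .
\]
Note that $Y$ is nonincreasing and $Z$ is nondecreasing.

Vertices that are neither crowded nor regular are negligible. To see this, let $L=1+\max_hK_h$ be the length of the longest route. Since $\P(L>k)\le Nq^k$, we have $\E L^4=O(\log^4n)$. An uncrowded cluster has at most $2L$ vertices. The number $Q$ of routes with a repeated entry satisfies $\E Q\le(N/n)\,\E\binom{K_h+1}{2}=O(1)$. So, at all levels simultaneously, these vertices have total degree at most
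\begin{equation}\label{B}
B:=2L\dmax(Q+1),\qquad\text{and}\quad B/n=\op(1).
\end{equation}

\section{Moment bounds}\label{sec:mom}

\subsection{Crowded clusters}

Fix $s$. Let $w_v=d_v+1$ and $w(A)=\sum_{v\in A}w_v$. In set operations we identify a route with its set of entries. A \emph{chain at $v$} is a sequence of distinct open half-edges $h_1,\dots,h_k$ such that each $R_{h_i}$ meets $A_{i-1}$, where $A_0=\{v\}$ and $A_i=A_{i-1}\cup R_{h_i}$. Let $T_v$ be the number of chains at $v$ of length three. Since clusters are connected, if $v$ is crowded then every shorter chain at $v$, including the empty one, extends to a chain of length three.

\begin{lemma}\label{chains}
$\E T_v\le C(w_vs)^3$.
\end{lemma}

\begin{proof}
We first show that for every vertex $x$,
\begin{equation}\label{onevertex}
\sum_h\E\bigl[(1+w(R_h\setminus\{x\}))^2;\ x\in R_h\bigr]\le Cw_x .
\end{equation}
For a uniform vertex $U$ we have $\E w_U^2\le C$. Also $\E(K_h+1)^3\le C$, because $p>p_c$. Hence each of the $d_x$ routes starting at $x$ contributes at most $C$. For any other route, condition on $K_h=k$ and sum over the $k$ positions at which $x$ can occur, each with probability $1/n$. This bounds the conditional expectation by $C(k/n)(k+1)^2w_{v_h}^2$. Since $\sum_hw_{v_h}^2\le\sum_uw_u^3\le Cn$, these routes contribute at most $C$ in total. This proves \eqref{onevertex}.

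If $x\in A$, then $w(A\cup R_h)\le w(A)(1+w(R_h\setminus\{x\}))$. Summing \eqref{onevertex} over $x\in A$, we get, for every fixed set $A$,
\[
\sum_h\E\bigl[w(A\cup R_h)^j;\ h\text{ open},\ R_h\cap A\ne\emptyset\bigr]\le Cs\,w(A)^{j+1},\qquad j=0,1,2 .
\]
Distinct half-edges have independent labels and routes. So we can apply this bound to the sum over $h_3$ with $j=0$, then to the sum over $h_2$ with $j=1$, and finally to the sum over $h_1$ with $j=2$.
\end{proof}

\subsection{Expansion of $Y(s)$}

Define
\begin{equation}\label{f}
f(s)=(1-s)(as+bs^2),\qquad a=p\mu_2-\mu_1,\qquad b=\frac{p^2}{2}\,(3q\mu_1\mu_2-\mu_3).
\end{equation}

\begin{lemma}\label{lln}
There is a continuous function $r$, depending only on the law of $D$, with $r(s)=o(s^2)$ as $s\to0$, such that for every $\ep>0$, whp
\[
\left|\frac{Y(s)}{n}-\mu_1(1-s)^2+f(s)\right|+\frac{Z(s)}{n}\le r(s)+\ep
\qquad\text{for all }0\le s\le1/2 .
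\]
\end{lemma}

\begin{proof}
\textbf{Step 1: means.} Fix $s\le1/2$, a vertex $v$ of degree $d\ge1$, and one of its half-edges $g$. Let $\P'$ and $\E'$ denote conditioning on $\tau_g>s$, and let $\pi_v=\P'(v\text{ is marked})$. By symmetry, $v$ contributes $(1-s)d(1-\pi_v)$ to $\E Y(s)$.

Let $M$ be the event that (a) occurs at $v$, and let $W$ be the number of pairs $(h,h')$ that satisfy (b) or (c). We claim that
\begin{equation}\label{incl}
\bigl|1_{\{v\text{ is marked}\}}-1_M-W\bigr|\le T_v .
\end{equation}
If $v$ is not crowded, a pair counted by $W$ uses both open routes of the cluster. So $1_M+W\le1$, and the left side is 0. If $v$ is crowded, the left side is at most $\max(1,W)$. This is at most $T_v$, because the empty chain and each pair counted by $W$ extend to chains of length three. This proves \eqref{incl}. The conditioning only removes the chains that use $g$, so $\E'T_v\le C(w_vs)^3$ by Lemma \ref{chains}.

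By the Bonferroni inequalities,
\[
\P'(M)=1-(1-ps)^{d-1}=(d-1)ps-\tfrac12(d-1)(d-2)p^2s^2+O((w_vs)^3).
\]
For any vertex $x$, we have $R_h=(v_h,x)$ with probability $pq/n$. Counting the choices of $h$ and $h'$ in (b) and in (c) gives
\begin{align*}
\E'W&=\frac{p^2q}{n}\Bigl[(d-1)(N-d)\,s^2+\sum_{u\ne v}d_u(d_u-1)\,\frac{s^2}{2}\Bigr]\\
&=p^2qs^2\bigl[(d-1)\mu_1+\mu_2/2\bigr]+o(1)\,w_v ,
\end{align*}
where $o(1)\to0$ as $n\to\infty$, uniformly in $v$. Hence
\begin{equation}\label{pi}
\pi_v=(d-1)ps+\frac{p^2s^2}{2}\bigl[2q(d-1)\mu_1+q\mu_2-(d-1)(d-2)\bigr]+O((w_vs)^3)+o(1)\,w_v .
\end{equation}
When $w_vs\ge1$, both $\pi_v$ and the explicit terms on the right are $O((w_vs)^2)$. So we may replace $(w_vs)^3$ in \eqref{pi} by $(w_vs)^2\min(1,w_vs)$. Similarly,
\[
\P(v\text{ is crowded})\le\min(1,\E T_v)\le C(w_vs)^2\min(1,w_vs).
\]
Multiply these estimates by $d_v/n$ and sum over $v$. In the limit, the bracket in \eqref{pi} becomes $2q\mu_2\mu_1+q\mu_1\mu_2-\mu_3$. Thus (b) supplies 2 and (c) supplies 1 of the coefficient 3 in \eqref{f}. If we set
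\[
r(s)=C s^2\,\E\bigl[(D+1)^3\min(1,(D+1)s)\bigr]
\]
with $C$ large enough, we obtain
\begin{equation}\label{means}
\left|\frac{\E Y(s)}{n}-(1-s)(\mu_1-p\mu_2s-bs^2)\right|\le\frac{r(s)}2+o(1),\qquad
\frac{\E Z(s)}{n}\le\frac{r(s)}2+o(1).
\end{equation}
The polynomial here equals $\mu_1(1-s)^2-f(s)$. By dominated convergence, $r$ is continuous and $r(s)=o(s^2)$.

\medskip\noindent
\textbf{Step 2: variances.} We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}. If $X$ is a square integrable function of independent variables indexed by $h$, and each $X^h$ is a square integrable function of the variables other than the $h$th, then $\Var X\le\sum_h\E(X-X^h)^2$.

Our variables are the pairs $(\tau_h,R_h)$. Let $Y^h$ and $Z^h$ be the values of $Y(s)$ and $Z(s)$ when $\tau_h$ is replaced by 1, and consider what happens when $\tau_h$ is restored. A crowded vertex stays crowded, so its contributions do not change. Neither do those of a vertex whose cluster does not meet $R_h$. The remaining vertices lie in at most $L$ uncrowded clusters. So $|Y(s)-Y^h|$ and $|Z(s)-Z^h|$ are at most $2L^2\dmax$, and both variances are at most
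\[
4N\dmax^2\,\E L^4=O(n^{5/3}\log^4n)=o(n^2).
\]
By Chebyshev's inequality, \eqref{means} holds for each fixed $s$ with the expectations removed and $o(1)$ replaced by $\op(1)$. Apply this on a fine finite grid in $[0,1/2]$. Since $Y$ and $Z$ are monotone and $f$ and $r$ are continuous, the lemma follows.
\end{proof}

We now fix the constants for the last two sections. From \eqref{f} and $(1-p_c)\mu_2=\mu_2-\mu_1$,
\[
a=p(\alpha_c-\alpha)>0,\qquad\text{and}\qquad
b\to b_c:=\tfrac12\,p_c^2\mu_1\Delta\quad\text{as }\alpha\uparrow\alpha_c .
\]
Suppose $\Delta\ne0$, and let $c=|b_c|/8$. Choose $s_0\in(0,1/2]$ so that $r(s)\le cs^2$ on $[0,s_0]$. Choose $\delta_0\in(0,\alpha_c)$ so that $|b-b_c|\le4c$ when $\alpha_c-\delta_0<\alpha<\alpha_c$. These constants depend only on the law of $D$. For such $\alpha$ and for $0\le s\le s_0$,
\begin{align}
f(s)+r(s)&\le(\alpha_c-\alpha)s-cs^2 &&\text{if }\Delta<0,\label{neg}\\
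f(s)-r(s)&\ge cs^2 &&\text{if }\Delta>0.\label{pos}
\end{align}

\section{Upper bound on evoSI}\label{sec:up}

\subsection{Infected vertices are marked}

\begin{lemma}\label{necessary}
Let $s\le\gamma$, and consider a regular cluster at level $s$ that meets $\I(s)$. Its first infected vertex $u$ is infected at the moment when an open half-edge $h'$ with $R_{h'}=(u)$ is selected. Every vertex of the cluster that belongs to $\I(s)$ is marked.
\end{lemma}

\begin{proof}
Each vertex of $\I(s)$ other than $u_0$ was infected through an edge $e_h$ with $h$ open, and is an entry of $R_h$. Different vertices use different $h$. Moreover,
\begin{equation}\label{rule}
\text{when $e_h$ infects an entry of $R_h$, all its other entries are already infected.}
\end{equation}
This is because every entry has been an endpoint of $e_h$ by then, and an endpoint is dropped only if it is infected.

The open routes of a regular cluster have distinct entries. So by \eqref{rule}, the route $R_{h'}$ through which $u$ is infected is $(u)$. Such a route transmits at the moment of selection. This proves the first claim, and shows that $u$ satisfies (a).

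Suppose that another vertex $v$ of the cluster belongs to $\I(s)$. It must be infected through the only other open route $R_h$, and no third vertex of the cluster can belong to $\I(s)$. By \eqref{rule}, $R_h$ is $(v)$, $(v,u)$ or $(u,v)$. The first two cases are (a) and (b). In the third, $u$ was susceptible when $h$ was selected, since otherwise $e_h$ would have been an $I-I$ edge forever. So $h$ was selected before $h'$. Labels are selected in increasing order, so $\tau_h<\tau_{h'}$ and (c) holds.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

By Lemma \ref{necessary}, a regular unmarked vertex does not belong to $\I(s)$. So \eqref{balance} and \eqref{B} give
\begin{equation}\label{Flow}
F(s)\ge Y(s)-B\qquad\text{for all }s\le\gamma .
\end{equation}
Let $\delta_1=\min(\delta_0,cs_0/2)$. Suppose $\alpha_c-\delta_1<\alpha<\alpha_c$, and take $s=2(\alpha_c-\alpha)/c$, so that $s\le s_0$. By Lemmas \ref{free} and \ref{lln} and by \eqref{neg},
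\[
\frac{F(s)-Y(s)+B}{n}\le f(s)+r(s)+\op(1)\le-\frac{cs^2}{2}+\op(1).
\]
Comparing with \eqref{Flow}, we see that $\gamma<s$ whp. By \eqref{size}, whp $I_\infty/n\le2\mu_1s$. This is the theorem, with $C_1=4\mu_1/c$. \qed

\section{Lower bound on evoSI}\label{sec:low}

\subsection{Marked vertices are eventually infected}

\begin{lemma}\label{sufficient}
A vertex $v$ that is regular and marked at level $\gamma$ belongs to $\I(\gamma)$.
\end{lemma}

\begin{proof}
At the end, every half-edge that is open at level $\gamma$ has been paired. If its vertex was susceptible at the time of pairing, then it was selected. Hence every vertex $x$ that has an open route $(x)$ is eventually infected. This settles (a), and shows that in (b) and (c) the vertex $u$ is eventually infected.

Suppose that (b) or (c) holds and that $v$ is never infected. We claim that $v_h$ was susceptible when $h$ was paired. In (b) this is clear, since $v_h=v$. In (c) the cluster is $\{u,v\}$ and its open routes are $R_h$ and $R_{h'}$. By Lemma \ref{necessary}, $v_h=u$ stays susceptible until $h'$ is selected. At that moment $h$ cannot be free, because it is not the ringing half-edge and $\tau_h<\tau_{h'}$. This proves the claim.

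So $h$ was selected, and $e_h$ was at once rewired to join $u$ and $v$. Since $K_h=1$, it never moves again. It is therefore an $S-I$ edge at the end, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

By Lemma \ref{sufficient}, a vertex outside $\I(\gamma)$ is unmarked, or crowded, or one of those counted in \eqref{B}. So the equality in \eqref{balance} gives
\begin{equation}
F(\gamma)\le Y(\gamma)+Z(\gamma)+B .
\end{equation}
Let $\alpha_c-\delta_0<\alpha<\alpha_c$. Lemmas \ref{free} and \ref{lln} are uniform in $s$, so they apply at the random level $\gamma$. Together with \eqref{pos}, they show that on the event $\{\gamma\le s_0\}$,
\[
0\ge\frac{F(\gamma)-Y(\gamma)-Z(\gamma)-B}{n}\ge f(\gamma)-r(\gamma)-\op(1)\ge c\gamma^2-\op(1).
\]
Hence $\P(\theta\le\gamma\le s_0)\to0$ for every $\theta>0$. Put $\ep_0=\mu_1^2s_0^2/(5\E D^2)$. By \eqref{size}, for every $\eta>0$,
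\[
\P(\eta<I_\infty/n\le\ep_0)\le\P\Bigl(\frac{\eta}{2\mu_1}\le\gamma\le s_0\Bigr)+o(1)\to0 ,
\]
as required. \qed

\subsection{Proof of Lemma \ref{outbreak}}

We use the following result on bond percolation; see \cite[Theorem 3.9]{J} and also \cite{F}. Suppose that the empirical degree distribution converges to the law of $D$, and that its mean converges to $\E D\in(0,\infty)$. Keep each edge of the configuration model independently with probability $p$, where $\mu_1/\mu_2<p<1$. Then the number of vertices in the largest component, divided by $n$, converges in probability to a positive constant determined by $p$ and the law of $D$. Call this constant $2\chi$.

Now generate the graph before running evoSI. For each edge, decide in advance whether the first event on it as an $S-I$ edge, if there is one, will be a transmission. Keep the edge if so. Edges are then kept independently with probability $p>p_c$. A kept edge never moves, and it is not an $S-I$ edge at the end. So the whole component of $u_0$ in the graph of kept edges is infected. Since $u_0$ is uniform and independent of that graph, it lies in the largest component with probability tending to $2\chi$. The lemma follows. \qed

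\end{document}
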